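\documentclass[reqno]{amsart}
\usepackage{amssymb,xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\asym}{\widetilde{\mathfrak{S}}}
\DeclareMathOperator{\ev}{ev}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
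\newtheorem{prob}[thm]{Open Problem}
\numberwithin{equation}{section}

\begin{document}
\title[K-strings and Katalan functions]{K-strings and alternating expansions of Katalan functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Blasiak, J.~Morse, and G.~Seelinger introduced Katalan functions as K-theoretic analogs of Catalan symmetric functions. They conjectured that, for every root ideal $\Psi$ and partition $\lambda$, the function $K(\Psi;\Psi;\lambda)$ expands into dual stable Grothendieck polynomials with alternating signs. (This is the large $k$ case of their conjecture on expansions into closed $k$-Schur Katalan functions.) We prove this for all $\Psi$ and $\lambda$. To do so, we define affine Lascoux polynomials and show, by repeatedly cutting K-strings, that each one of level $a$ is a nonnegative combination of those of level $a+1$. This gives a K-theoretic analog, for characters, of the Demazure flags of affine Demazure modules in type~$A$.
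\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Schur function $s_\lambda$ and the complete homogeneous function $h_\lambda$ are the two extremes of a family of symmetric functions $H(\Psi;\lambda)$, in which $\Psi$ ranges over the upper order ideals of the positive roots of type $A$. These \emph{Catalan functions} arose as Euler characteristics of vector bundles on the flag variety in work of L.-C.~Chen and M.~Haiman~\cite{Chen10} and of D.~Panyushev~\cite{Panyushev10}. They include the $k$-Schur functions~\cite{BMPS19}, which represent Schubert classes in the homology of the affine Grassmannian. Chen and Haiman conjectured that $H(\Psi;\lambda)$ is Schur positive whenever $\lambda$ is a partition, and this was proved by J.~Blasiak, J.~Morse, and A.~Pun~\cite{BMP24}.

In K-homology, the role of $s_\lambda$ is played by the dual stable Grothendieck polynomial $g_\lambda$~\cite{LP07}, and positivity is replaced by signs that alternate with the degree. The corresponding analogs of Catalan functions are the \emph{Katalan functions} $K(\Psi;M;\lambda)$ of J.~Blasiak, J.~Morse, and G.~Seelinger~\cite{BMS22}. We are concerned with the functions $K(\Psi;\Psi;\lambda)$, which run from $g_\lambda$ to $h_\lambda$ as $\Psi$ grows. Among them are the closed $k$-Schur Katalan functions, which T.~Ikeda, S.~Iwao, and S.~Naito~\cite{IIN24} identified, up to an automorphism, with the structure sheaves of affine Schubert varieties. The K-theoretic form of the Chen--Haiman conjecture, posed in~\cite{BMS22}, asserts that every $K(\Psi;\Psi;\lambda)$ has an alternating expansion into the $g_\mu$ (Conjecture~\ref{conj:Katalan} below).

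The terms of top degree in this expansion have the correct sign by~\cite{BMP24}. When $\Psi$ is parabolic, $K(\Psi;\Psi;\lambda)$ is a product of dual stable Grothendieck polynomials, and the conjecture follows from the coproduct rule of A.~Buch~\cite{Buch02}. Other work on the signs of Katalan functions has concentrated on the root ideals attached to $k$-Schur functions. For instance, the K-$k$-Schur functions, which use a different multiset $M$, were shown to be $g$-alternating in~\cite{BMS22} by means of a geometric theorem of S.~Baldwin and S.~Kumar~\cite{BK17}. Cases of the branching conjectures for the closed functions were proved by Y.~Fang and X.~Gao~\cite{FG25}. Most recently, H.~Bai and P.~Guo~\cite{BG26} proved that K-$k$-Schur functions are $k$-Schur positive, while disproving a companion conjecture of~\cite{BMS22} on the $k$-Schur positivity of more general Katalan functions. To the best of our knowledge, Conjecture~\ref{conj:Katalan} has remained open for general root ideals.

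The proof in~\cite{BMP24} has two steps. First, a Catalan function is written as a product of Demazure operators and rotations. Second, the resulting character is decomposed using a theorem of A.~Joseph~\cite{Joseph03} and V.~Lakshmibai, P.~Littelmann, and P.~Magyar~\cite{LLM02} on tensor products of Demazure crystals. This theorem implies that an affine Demazure character of level $a$ is a sum of affine Demazure characters of level $a+1$ (see also~\cite{Naoi12}). The first step carries over to K-theory without much trouble. The obstacle is the second step, for which no K-theoretic version was available. Indeed, the existing K-theoretic crystals~\cite{MPS21,PS22,Yu23,MTY25,MS26} are all of finite type.

We overcome this with an operator identity that can be interpreted using the K-crystals of O.~Pechenik and T.~Scrimshaw~\cite{PS22}, which originate in their work with C.~Monical~\cite{MPS21}. A Demazure--Lascoux operator produces the character of a two-row \emph{K-string}, and a K-Demazure crystal of rectangular shape contains either all of a given K-string, none of it, or only its highest weight element. In this language, we cut each K-string into its highest weight element and the remaining \emph{tail}. A tail is a shorter K-string together with one extra element, and this lets us transport weight through a product of operators. Our first main result (Theorem~\ref{thm:level}) is the resulting level-raising theorem for \emph{affine Lascoux polynomials}. Our second (Theorem~\ref{thm:Katalan}) is a proof of Conjecture~\ref{conj:Katalan} for every root ideal and every partition. The argument is an explicit subtraction-free recursion, and it does not rely on~\cite{BMP24,Joseph03,LLM02}. We do not prove the refinement of the conjecture for small $k$, which is discussed in Section~\ref{sec:finite_k}.

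One feature of the proof has no classical counterpart. An arbitrary product of tails can be positive in top degree and still have negative lower terms (Remark~\ref{rem:symmetrizer}). We avoid such products by allowing only tails that are arranged in nested rectangles and that are followed by a symmetrizing operator. The main work is to check that this class is closed under the recursion. The plan of moving weight from one end of a word to the other was suggested by the path model for affine crystals~\cite{KKMMNN92} and by the short exact sequences of V.~Chari and R.~Venkatesh~\cite{CV15}.

Section~\ref{sec:background} collects background and states the conjecture. Section~\ref{sec:level} defines affine Lascoux polynomials and proves the level-raising theorem. Section~\ref{sec:rotation} gives a rotation formula for Katalan functions and deduces the conjecture. Section~\ref{sec:finite_k} describes what remains open.

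\section{Background}
\label{sec:background}

Here we fix notation for affine symmetric groups, Demazure--Lascoux operators, and Katalan functions. Throughout, $n \geq 3$ and $\NN = \ZZ_{\geq 0}$. For $\gamma \in \ZZ^n$, we write $|\gamma| = \gamma_1 + \cdots + \gamma_n$ and $\yy^\gamma = y_1^{\gamma_1} \cdots y_n^{\gamma_n}$. Products of operators act from right to left.

\subsection{Affine symmetric groups}

Fix an integer $a \geq 1$, called the \defn{level}. Extend each $\gamma \in \ZZ^n$ to a sequence indexed by $\ZZ$ by the rule $\gamma_{i+n} = \gamma_i - a$. The affine symmetric group $\asym_n$ has generators $s_i$ for $i \in \ZZ/n\ZZ$, and $s_i$ acts on $\ZZ^n$ by exchanging $\gamma_j$ and $\gamma_{j+1}$ for all $j \equiv i \pmod n$. The elements $s_1, \dotsc, s_{n-1}$ generate the symmetric group $\sym_n$. We say $\mu$ is \defn{$a$-dominant} if its extension is weakly decreasing, that is, if
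\[
\mu_1 \geq \cdots \geq \mu_n \geq \mu_1 - a.
\]

We use the following standard facts (see, \textit{e.g.},~\cite{BB05,Humphreys90}). The orbit of any $\gamma$ contains a unique $a$-dominant $\mu$, whose stabilizer is generated by the $s_j$ with $\mu_j = \mu_{j+1}$. Let $w$ be the shortest element with $w\mu = \gamma$, and let $\ell(\gamma)$ be its length. If $\gamma_i > \gamma_{i+1}$, then the shortest element for $s_i\gamma$ is $s_i w$, and $\ell(s_i \gamma) = \ell(\gamma) + 1$. If $\gamma_i = \gamma_{i+1}$, then $s_i w = w s_j$ for some $s_j$ that fixes $\mu$.

Let $\mcM$ be the \defn{extended affine $0$-Hecke monoid}. It is generated by $\varpi_i$ for $i \in \ZZ/n\ZZ$ and an invertible element $\rho$, subject to
\begin{equation}
\label{eq:relations}
\begin{aligned}
\varpi_i^2 &= \varpi_i, & \varpi_i \varpi_{i+1} \varpi_i &= \varpi_{i+1} \varpi_i \varpi_{i+1}, \\
\rho \varpi_i &= \varpi_{i+1} \rho, \qquad & \varpi_i \varpi_j &= \varpi_j \varpi_i \quad \text{for } j \not\equiv i \pm 1.
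\end{aligned}
\end{equation}
For a reduced expression $w = s_{i_1} \cdots s_{i_p}$, put $\varpi_w = \varpi_{i_1} \cdots \varpi_{i_p}$. The monoid $\mcM$ acts on $\ZZ^n$ by sorting and rotating:
\[
\varpi_i \cdot \gamma = \begin{cases} s_i \gamma & \text{if } \gamma_i > \gamma_{i+1}, \\ \gamma & \text{otherwise,} \end{cases}
\qquad\qquad
\rho \cdot \gamma = (\gamma_n + a, \gamma_1, \dotsc, \gamma_{n-1}).
\]
Rotation preserves both $a$-dominance and $\ell(\gamma)$.

\begin{lemma}
\label{lemma:erase}
Let $W$ be a word in the $\varpi_i$ and $\rho^{\pm 1}$, and obtain $W'$ by erasing some letters $\varpi_i$. Let $\delta \in \ZZ^n$. Then $|W' \cdot \delta| = |W \cdot \delta|$, and if $W \cdot \delta \in \NN^n$, then $W' \cdot \delta \in \NN^n$.
\end{lemma}

\begin{proof}
The first claim holds because $\varpi_i$ preserves $|\gamma|$, while $\rho^{\pm 1}$ adds $\pm a$ to it. For the second, set $b_k(\gamma) = \min_{j \leq k} \gamma_j$ for $k \in \ZZ$, so that $b_n(\gamma) = \min(\gamma_1, \dotsc, \gamma_n)$. We have $b_k(\rho^{\pm 1} \cdot \gamma) = b_{k \mp 1}(\gamma)$. Also, $b_k(\varpi_i \cdot \gamma)$ equals $b_{k+1}(\gamma)$ if $k \equiv i$, and equals $b_k(\gamma)$ otherwise. Thus every generator preserves the relation ``$b_k(\gamma') \geq b_k(\gamma)$ for all $k$,'' and $b_k(\gamma) \geq b_k(\varpi_i \cdot \gamma)$. By induction on the length of $W$, we get $b_n(W' \cdot \delta) \geq b_n(W \cdot \delta)$.
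\end{proof}

\subsection{Demazure--Lascoux operators and K-strings}

Let $R = \ZZ[\beta][y_1^{\pm 1}, \dotsc, y_n^{\pm 1}]$, graded by $\deg y_i = \deg \beta = 1$, and write $v_i = y_i + \beta$. For $1 \leq i < n$, we let $\varpi_i$ act on $R$ as the \defn{Demazure--Lascoux operator}, and we define the \defn{tail operator} $T_i$:
\[
\varpi_i f = \frac{v_i f - v_{i+1} \, s_i f}{y_i - y_{i+1}},
\qquad\qquad
T_i f = \varpi_i f - f = v_{i+1} \, \frac{f - s_i f}{y_i - y_{i+1}}.
\]
Here $s_i$ exchanges $y_i$ and $y_{i+1}$. Under the substitution $y_i = x_{n+1-i}^{-1}$, our $\varpi_i$ becomes the operator called $\varpi_{n-i}$ in~\cite{PS22}, which is due to A.~Lascoux~\cite{Lascoux01}.

The $\varpi_i$ are the ordinary Demazure operators in the variables $v_i$. Hence they are idempotent, and both the $\varpi_i$ and the $T_i$ satisfy the braid relations. Moreover, $\varpi_i$ fixes every $s_i$-invariant element of $R$ and commutes with multiplication by it. Since $\varpi_i = T_i + 1$, we also have
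\begin{equation}
\label{eq:mixed}
\begin{gathered}
\varpi_i T_i = T_i \varpi_i = 0, \\
\varpi_{i+1} T_i T_{i+1} = T_i T_{i+1} \varpi_i, \qquad T_i \varpi_{i+1} \varpi_i = \varpi_{i+1} \varpi_i T_{i+1}.
\end{gathered}
\end{equation}

A direct computation gives
\begin{equation}
\label{eq:string_gf}
\varpi_i \, \frac{1}{1 - y_i u} = \frac{1 + \beta u}{(1 - y_i u)(1 - y_{i+1} u)}
\end{equation}
as power series in $u$. In other words, $\varpi_i y_i^e$ is the sum of the weights in the diagram
\[
\begin{array}{ccccccccc}
y_i^e & \longrightarrow & y_i^{e-1} y_{i+1} & \longrightarrow & \cdots & \longrightarrow & y_i y_{i+1}^{e-1} & \longrightarrow & y_{i+1}^e \\
\downarrow \\
\beta y_i^{e-1} & \longrightarrow & \beta y_i^{e-2} y_{i+1} & \longrightarrow & \cdots & \longrightarrow & \beta y_{i+1}^{e-1}
\end{array}
\]
which is a \defn{K-string} of length $e$ in the sense of~\cite{MPS21,PS22}. The operator $T_i$ omits the highest weight element $y_i^e$. What is left consists of the element $\beta y_i^{e-1}$ and a K-string of length $e - 1$ multiplied by $y_{i+1}$. As an identity of operators, this reads
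\begin{equation}
\label{eq:tail}
T_i \, y_i = y_{i+1} \varpi_i + \beta, \qquad \text{or equivalently,} \qquad T_i \, v_i = v_{i+1} \varpi_i,
\end{equation}
and the second form is immediate from the definitions.

For $1 \leq s \leq n$, let $S_s = \varpi_w$ for $w$ the longest element of $\sym_s$. For $1 \leq p < n$, let $C_p = \varpi_p \varpi_{p-1} \cdots \varpi_1$. Then $S_1 = 1$, $S_{s+1} = S_s C_s$, and $S_s \varpi_i = S_s$ for $1 \leq i < s$. The braid relations and~\eqref{eq:mixed} give
\begin{equation}
\label{eq:cycle}
\varpi_j C_p = C_p \varpi_{j+1} \quad \text{and} \quad T_j C_p = C_p T_{j+1} \qquad \text{for } 1 \leq j < p.
\end{equation}

\subsection{Katalan functions}

Let $\Lambda = \ZZ[h_1, h_2, \ldots]$ be the ring of symmetric functions, with $h_0 = 1$ and $h_e = 0$ for $e < 0$. Let $\Delta^+_\ell = \{(i,j) \mid 1 \leq i < j \leq \ell\}$. A \defn{root ideal} is a subset $\Psi \subseteq \Delta^+_\ell$ such that $(i,j) \in \Psi$ implies $(i',j') \in \Psi$ whenever $1 \leq i' \leq i$ and $j \leq j' \leq \ell$. We encode $\Psi$ by the weakly increasing function
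\[
c(0) = 0, \qquad c(i) = i + \lvert \{ j \mid (i,j) \in \Delta^+_\ell \setminus \Psi \} \rvert \quad \text{for } 1 \leq i \leq \ell.
\]
Thus $(i,j) \in \Delta^+_\ell \setminus \Psi$ if and only if $i < j \leq c(i)$.

Let $\hh$ be the $\ZZ[\beta]$-linear map that sends $\zz^\gamma = z_1^{\gamma_1} \cdots z_\ell^{\gamma_\ell}$ to $h_{\gamma_1} \cdots h_{\gamma_\ell}$. For a partition $\lambda = (\lambda_1 \geq \cdots \geq \lambda_\ell \geq 0)$, define the \defn{Katalan function}
\begin{equation}
\label{eq:Katalan}
K_\beta(\Psi;\lambda) = \hh\Biggl( \zz^\lambda \prod_{(i,j) \in \Delta^+_\ell \setminus \Psi} \frac{1 - z_i/z_j}{1 + \beta/z_j} \Biggr),
\end{equation}
where each factor is expanded in powers of $1/z_j$. Only finitely many terms are free of negative exponents, so this is an element of $\Lambda[\beta]$. It is homogeneous of degree $|\lambda|$ when $\deg h_e = e$ and $\deg \beta = 1$. By the raising operator formulas of~\cite[\S2.1]{BMS22}, the specialization $K_{-1}(\Psi;\lambda)$ is the function denoted there by $K(\Psi;\Psi;\lambda)$, and $K_0(\Psi;\lambda)$ is the ungraded Catalan function $H(\Psi;\lambda)$.

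Put $g_\mu^\beta = K_\beta(\emptyset;\mu)$, which does not change when zeros are appended to $\mu$. Then $g_\mu^{-1}$ is the \defn{dual stable Grothendieck polynomial} $g_\mu$, and $g_\mu^0 = s_\mu$. In particular, there are unique integers $a_\mu(\Psi;\lambda)$ with
\begin{equation}
\label{eq:expansion}
K_\beta(\Psi;\lambda) = \sum_{|\mu| \leq |\lambda|} \beta^{|\lambda| - |\mu|} \, a_\mu(\Psi;\lambda) \, g_\mu^\beta.
\end{equation}

\begin{conj}[{\cite[\S\S1--2]{BMS22}}]
\label{conj:Katalan}
For every root ideal $\Psi$ and partition $\lambda$, the coefficient of $g_\mu$ in $K(\Psi;\Psi;\lambda)$ lies in $(-1)^{|\lambda|-|\mu|} \NN$. Equivalently, $a_\mu(\Psi;\lambda) \geq 0$ for all $\mu$.
\end{conj}

\begin{ex}
\label{ex:Katalan}
Let $\lambda = (1,1,1)$ and $\Psi = \{(1,3)\}$, so that $c = (2,3,3)$. We have $g^\beta_{11} = s_{11} - \beta s_1$, $g^\beta_{21} = s_{21} - \beta s_2$, and $g^\beta_{111} = s_{111} - 2\beta s_{11} + \beta^2 s_1$. Then
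\[
K_\beta(\Psi;\lambda) = s_{21} + s_{111} - \beta s_2 - \beta s_{11} = g^\beta_{21} + g^\beta_{111} + \beta g^\beta_{11},
\]
in agreement with Conjecture~\ref{conj:Katalan}.
\end{ex}

\section{K-strings for affine Lascoux polynomials}
\label{sec:level}

The goal of this section is to show that affine Lascoux polynomials expand positively when the level is raised.

Let $\Phi$ be the $\ZZ[\beta]$-algebra automorphism of $R$ that sends $y_i \mapsto y_{i+1}$ for $i < n$ and $y_n \mapsto y_1$. For $a \geq 0$, define the \defn{rotation operator}
\[
\rho_a f = y_1^a \, \Phi f.
\]
After the substitution $y_i = x_{n+1-i}^{-1}$, and up to a power of $x_1 \cdots x_n$, the monomial $y_1^a$ is the highest weight of the K-crystal of~\cite{PS22} for the $(n-1) \times a$ rectangle. Note that $\rho_a^r = (y_1 \cdots y_r)^a \Phi^r$ for $0 \leq r \leq n$, and so
\begin{equation}
\label{eq:two_levels}
\rho_{a+1}^r = y_1 \cdots y_r \, \rho_a^r \qquad \text{for } 0 \leq r \leq n.
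\end{equation}

Now fix $a \geq 1$ and write $\rho = \rho_a$. We have $\rho \varpi_i = \varpi_{i+1} \rho$ for $1 \leq i \leq n-2$. We also have $\rho^2 \varpi_{n-1} = \varpi_1 \rho^2$, because $\varpi_1$ commutes with $(y_1 y_2)^a$. Setting $\varpi_0 = \rho^{-1} \varpi_1 \rho$, we find that $\rho \varpi_i = \varpi_{i+1} \rho$ for all $i \in \ZZ/n\ZZ$. The other relations in~\eqref{eq:relations} follow by conjugating the known ones by powers of $\rho$. Hence $\mcM$ acts on $R$. The operators $\varpi_1, \dotsc, \varpi_{n-1}$ do not depend on the level, and we call them \defn{finite}.

\begin{dfn}
For $\gamma \in \ZZ^n$, let $\mu$ be the $a$-dominant element of its orbit, and let $w \in \asym_n$ be the shortest element with $w\mu = \gamma$. The \defn{affine Lascoux polynomial} of level $a$ is $L_\gamma^{(a)} = \varpi_w \yy^\mu$. Let $\mcL_a$ be the set of $\NN[\beta]$-linear combinations of the $L_\gamma^{(a)}$ with $\gamma \in \NN^n$.
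\end{dfn}

We abbreviate $L_\gamma = L_\gamma^{(a)}$, which is homogeneous of degree $|\gamma|$. We have $\rho \yy^\mu = \yy^{\rho \cdot \mu}$, and $\varpi_j \yy^\mu = \yy^\mu$ whenever $\mu_j = \mu_{j+1}$. (For $j = 0$, conjugate by $\rho$.) The facts recalled in Section~\ref{sec:background} then give
\begin{equation}
\label{eq:action}
W L_\gamma = L_{W \cdot \gamma} \qquad \text{for all } W \in \mcM.
\end{equation}
In particular, $\mcL_a$ is stable under $\rho_a$ and under the finite operators.

Our induction involves products that contain tail operators. For $1 \leq t < n$, set
\[
\tau_t = \rho^{-1} T_1 T_2 \cdots T_t, \qquad\qquad \overline{\tau}_t = \rho^{-1} \varpi_1 \varpi_2 \cdots \varpi_t.
\]
In a wiring diagram, $\tau_t$ lets one strand cross a bundle of $t$ parallel strands, so that the crossings in $\tau_t^k$ form a $t \times k$ rectangle.

\begin{dfn}
The \defn{letters of rank $t$} are $\tau_t$ and $\varpi_{t+1}, \dotsc, \varpi_{n-1}$, where $1 \leq t < n$. (The rank is part of the data of a letter.) A \defn{nested word} $P$ is a possibly empty product of letters whose ranks weakly decrease from left to right. Its \defn{closure} $\overline{P} \in \mcM$ is obtained by replacing each $\tau_t$ with $\overline{\tau}_t$.

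A \defn{state} is a triple $(s,P,\delta)$, where $1 \leq s \leq n$, the nested word $P$ has all ranks at most $s$, and $\delta \in \ZZ^n$. Its \defn{character} is $S_s P L_\delta$, and its \defn{shape} is $\overline{P} \cdot \delta$.
\end{dfn}

We will show that the character of a state lies in $\mcL_{a+1}$ whenever its shape lies in $\NN^n$. The first lemma allows us to enlarge the bundle of parallel strands.

\begin{lemma}
\label{lemma:promote}
Let $1 \leq q \leq s \leq n$ with $q < n$, and let $P$ be a nested word with all ranks in $[q,s]$. Then either $S_s P C_q = 0$, or there exist $s' \in [q+1,n]$, a nested word $P'$ with all ranks in $[q+1,s']$, and a product $U$ of finite operators such that
\[
S_s P C_q = U S_{s'} P' \quad \text{on } R \qquad \text{and} \qquad S_s \overline{P} C_q = U S_{s'} \overline{P'} \quad \text{in } \mcM.
\]
\end{lemma}

\begin{proof}
We move the factor $C_p$, initially with $p = q$, to the left past one letter at a time. Suppose the next letter has rank $t$.

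If $p < t$, then the letter commutes with $\varpi_1, \dotsc, \varpi_{t-1}$, and hence with $C_p$. This is clear for $\varpi_j$ with $j > t$. For $\tau_t$ and $i < t$, it follows from $\varpi_i \rho^{-1} = \rho^{-1} \varpi_{i+1}$ and~\eqref{eq:mixed}, and the braid relations give the same for $\overline{\tau}_t$.

Now suppose $p \geq t$. For a letter $\varpi_j$ with $j > t$, we have by~\eqref{eq:cycle}
\[
\varpi_j C_p = \begin{cases}
C_p \varpi_j & \text{if } j > p + 1, \\
C_{p+1} & \text{if } j = p + 1, \\
C_p & \text{if } j = p, \\
C_p \varpi_{j+1} & \text{if } j < p.
\end{cases}
\]
For the letter $\tau_t$, we claim that
\[
\tau_t C_p = \begin{cases} 0 & \text{if } p = t, \\ C_{p-1} \tau_{t+1} & \text{if } p > t. \end{cases}
\]
The first case is $T_t \varpi_t = 0$. In the second case, \eqref{eq:cycle} and $\varpi_2 T_2 = 0$ give
\[
T_1 \cdots T_t \, C_p = \varpi_p \cdots \varpi_2 (T_1 + 1) T_2 \cdots T_{t+1} = \varpi_p \cdots \varpi_2 \, T_1 T_2 \cdots T_{t+1},
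\]
and we conclude using $\rho^{-1} \varpi_p \cdots \varpi_2 = C_{p-1} \rho^{-1}$. Likewise, $\overline{\tau}_t C_p = C_{p-1} \overline{\tau}_{t+1}$ for $p > t$. So when $p \geq t$ and the product is nonzero, the new value of $p$ is at least $t$, and the letter either disappears or becomes a letter of rank $t+1$.

Assume we never obtain zero. Then $p \geq q$ throughout, so every letter of rank $q$ falls under the case $p \geq t$. Once the case $p < t$ occurs, it occurs for all remaining letters. At that point, every letter produced so far has rank at most $p + 1 \leq t$. Hence the resulting word $P'$ is nested, and its ranks are at least $q + 1$.

Finally, we reach $S_s C_p$. If $p < s$, this equals $S_s$ and all ranks in $P'$ are at most $s$, so we take $s' = s$ and $U = 1$. If $p \geq s$, then $S_s C_p = \varpi_p \cdots \varpi_{s+1} S_{s+1}$, and we take $s' = s + 1$ and $U = \varpi_p \cdots \varpi_{s+1}$. The same steps prove the identity for the closures.
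\end{proof}

Next we use the K-string identity~\eqref{eq:tail} to carry weight from the right end of a nested word to its left end. For $0 \leq r \leq t$, set
\[
\tau_t^{(r)} = \rho^{-1} \varpi_1 \cdots \varpi_r \, T_{r+1} \cdots T_t.
\]
If all ranks in $P$ are at least $r$, let $P^{(r)}$ be the result of replacing each $\tau_t$ with $\tau_t^{(r)}$. Thus $P^{(0)} = P$, and $P^{(r)} = \overline{P}$ when all ranks equal $r$.

\begin{lemma}
\label{lemma:transport}
Let $1 \leq m \leq s \leq n$, and let $P$ be a nested word with all ranks in $[m,s]$. Then, as operators on $R$,
\begin{align*}
S_s \, P \, y_1 \cdots y_m &= S_s \, y_1 \cdots y_m \, P^{(m)} \\
&\quad + \beta \sum_{P = Q \tau_m Q'} S_s \, y_1 \cdots y_{m-1} \, Q^{(m-1)} \, \rho^{-1} \varpi_1 \cdots \varpi_{m-1} \, \overline{Q'},
\end{align*}
where the sum is over the occurrences of the letter $\tau_m$ in $P$.
\end{lemma}

\begin{proof}
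Let $1 \leq r \leq m \leq t < n$. In $\tau_t^{(r-1)} v_r$, the factor $v_r$ commutes with $T_{r+1}, \dotsc, T_t$. By~\eqref{eq:tail}, it then turns $T_r$ into $\varpi_r$ and becomes $v_{r+1}$. This commutes with $\varpi_1, \dotsc, \varpi_{r-1}$, and $\rho^{-1} v_{r+1} = v_r \rho^{-1}$. Hence $\tau_t^{(r-1)} v_r = v_r \tau_t^{(r)}$. The other letters of $P$ commute with $v_r$, so $P^{(r-1)} v_r = v_r P^{(r)}$. Writing $V_r = S_s \, y_1 \cdots y_r$, we obtain
\begin{equation}
\label{eq:one_step}
V_{r-1} P^{(r-1)} y_r = V_r P^{(r)} + \beta \, V_{r-1} \bigl( P^{(r)} - P^{(r-1)} \bigr).
\end{equation}
The last difference telescopes as
\[
P^{(r)} - P^{(r-1)} = \sum_{P = Q \tau_t Q'} Q^{(r-1)} \bigl( \rho^{-1} \varpi_1 \cdots \varpi_{r-1} \, T_{r+1} \cdots T_t \bigr) (Q')^{(r)},
\]
where the sum is over the occurrences in $P$ of the letters $\tau_t$ of all ranks.

We claim that $V_{r-1}$ annihilates every summand with $t > r$. In this case $r < s$, and so $V_{r-1} = V_{r-1} \varpi_r$. Since $P$ is nested, every letter of $Q$ has rank at least $r + 1$. Hence $\varpi_r$ commutes with $Q^{(r-1)}$, by $\varpi_r \rho^{-1} = \rho^{-1} \varpi_{r+1}$ and the relation $\varpi_{r+1} T_r T_{r+1} = T_r T_{r+1} \varpi_r$. The claim now follows from
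\[
\varpi_r \, \rho^{-1} \varpi_1 \cdots \varpi_{r-1} T_{r+1} = \rho^{-1} \varpi_1 \cdots \varpi_{r-1} \, \varpi_{r+1} T_{r+1} = 0.
\]

Therefore the second term of~\eqref{eq:one_step} vanishes for $r < m$. For $r = m$, only the summands with $t = m$ remain, and for these $(Q')^{(m)} = \overline{Q'}$. Applying~\eqref{eq:one_step} for $r = 1, \dotsc, m$ in turn proves the lemma.
\end{proof}

\begin{ex}
Let $n = 3$, $m = s = 2$, and $P = \tau_2$. Since $T_1 T_2 \, y_1 y_2 = v_2 v_3$, applying Lemma~\ref{lemma:transport} to the constant $1$ gives
\[
y_3^{-a} (y_1 + \beta)(y_2 + \beta) = y_3^{-a} y_1 y_2 + \beta \, y_3^{-a} \varpi_1 y_1.
\]
\end{ex}

The weight that arrives at the left end is exactly what~\eqref{eq:two_levels} requires to change the level of a rotation.

\begin{lemma}
\label{lemma:rotate}
Let $0 \leq r \leq s \leq n$, let $Q$ be a nested word with all ranks in $[r+1,s]$, and let $\delta \in \ZZ^n$. Then
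\[
S_s \, y_1 \cdots y_r \, Q^{(r)} L_\delta = S_s \, \rho_{a+1}^r F,
\]
where $F$ is the character of a state of shape $\rho^{-r} \overline{Q} \cdot \delta$.
\end{lemma}

\begin{proof}
Conjugation by $\rho^{-r}$ lowers all indices by $r$. For $r < t < j < n$, we thus have
\[
\rho^{-r} \varpi_j \rho^r = \varpi_{j-r}, \qquad\qquad \rho^{-r} \tau_t^{(r)} \rho^r = \varpi_{n-r} \cdots \varpi_{n-1} \, \tau_{t-r},
\]
and the second identity holds for all $r < t < n$. Both right sides are products of letters of rank $t - r$. Hence $\rho^{-r} Q^{(r)} \rho^r$ is a nested word $Q^\flat$ with all ranks at most $s - r$, and its closure is $\rho^{-r} \overline{Q} \rho^r$.

Let $s' = \max(s-r,1)$. The operator $\rho^r S_{s'} \rho^{-r}$ is a product of $\varpi_{r+1}, \dotsc, \varpi_{s-1}$, so it commutes with $y_1 \cdots y_r$ and is absorbed by $S_s$. By~\eqref{eq:two_levels} and~\eqref{eq:action},
\[
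S_s \, y_1 \cdots y_r \, Q^{(r)} L_\delta = S_s \, y_1 \cdots y_r \, \rho^r S_{s'} \rho^{-r} Q^{(r)} L_\delta = S_s \, \rho_{a+1}^r \, S_{s'} Q^\flat L_{\rho^{-r} \cdot \delta}.
\]
The required state is $(s', Q^\flat, \rho^{-r} \cdot \delta)$.
\end{proof}

\begin{prop}
\label{prop:states}
If a state has shape in $\NN^n$, then its character lies in $\mcL_{a+1}$.
\end{prop}

\begin{proof}
Let $(s,P,\delta)$ have shape $\gamma \in \NN^n$. We induct on $|\gamma|$, and for fixed $|\gamma|$ on $\ell(\delta)$. Recall that $\mcL_{a+1}$ is stable under $\rho_{a+1}$ and the finite operators, and that the finite operators act on $\ZZ^n$ by rearranging entries.

\smallskip
\noindent\textit{Case 1: $\delta$ is not $a$-dominant.}
Choose $0 \leq i < n$ with $\delta_i < \delta_{i+1}$, and let $\delta' = s_i \delta$. Then $L_\delta = \varpi_i L_{\delta'}$ and $\ell(\delta') < \ell(\delta)$.
\begin{itemize}
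\item If $i \geq 2$, regard $\varpi_i$ as a letter of rank $1$. The state $(s, P\varpi_i, \delta')$ has the same character and the same shape.
\item If $i = 1$, apply Lemma~\ref{lemma:promote} with $q = 1$. The character is either $0$ or $U S_{s'} P' L_{\delta'}$, and the shape of $(s',P',\delta')$ is a rearrangement of $\gamma$.
\item If $i = 0$, then $\varpi_0 = 1 + \tau_1 \rho$. So the character is the sum of those of $(s,P,\delta')$ and $(s, P\tau_1, \rho \cdot \delta')$. The second state has shape $\gamma$. By Lemma~\ref{lemma:erase}, the shape of the first lies in $\NN^n$ and has size $|\gamma|$.
\end{itemize}
In each case we are done by induction on $\ell(\delta)$.

\smallskip
\noindent\textit{Case 2: $\delta = \mu$ is $a$-dominant.}
Let $m \in [1,n]$ be maximal with $\mu_1 = \cdots = \mu_m$. For $q < m$, the operator $C_q$ fixes both $\mu$ and $L_\mu = \yy^\mu$. Apply Lemma~\ref{lemma:promote} successively with $q = 1, \dotsc, m-1$. Either the character is $0$, or we may assume, after rearranging $\gamma$, that $s \geq m$ and that all ranks in $P$ are at least $m$.

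If $P$ contains no letter $\tau_t$, then $S_s P$ is a product of finite operators and $\mu \in \NN^n$. Since $\mu$ is also $(a+1)$-dominant, we have $\yy^\mu = L_\mu^{(a+1)}$, and we are done. So suppose that $P$ contains some $\tau_t$. Then $m \leq t < n$.

Let $\omega = (1^m, 0^{n-m})$ and $\nu = \mu - \omega$, which is $a$-dominant. We first compute $\overline{P} \cdot \nu$. Consider any vector whose first $m$ entries are equal and are at least as large as its last $n - m$ entries. A letter $\varpi_j$ of $P$ only rearranges the last $n - m$ entries. A factor $\overline{\tau}_t$ leaves the first $m$ entries unchanged, rearranges the last $n - m$, and lowers one of the latter by $a$. In both cases, the effect on the last $n - m$ entries does not depend on the common value of the first $m$. Applying this to $\mu$ and to $\nu$, we obtain
\[
\overline{P} \cdot \nu = \gamma - \omega, \qquad \gamma_1 = \cdots = \gamma_m = \mu_1, \qquad 0 \leq \min_{1 \leq j \leq n} \gamma_j \leq \mu_{m+1} - a \leq \mu_1 - 1 - a.
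\]
Consequently, for $0 \leq r \leq m$,
\begin{equation}
\label{eq:smaller}
\rho^{-r} \overline{P} \cdot \nu \in \NN^n \qquad \text{and} \qquad \lvert \rho^{-r} \overline{P} \cdot \nu \rvert = |\gamma| - m - ra < |\gamma|.
\end{equation}

Now apply both sides of Lemma~\ref{lemma:transport} to $\yy^\nu = L_\nu$. This writes $S_s P \yy^\mu$ as a sum of terms
\[
\beta^{m-r} \, S_s \, y_1 \cdots y_r \, Q^{(r)} L_{W \cdot \nu} \qquad \text{with } r \in \{m-1, m\}.
\]
Here $Q$ is an initial segment of $P$ with all ranks greater than $r$, and $W \in \mcM$. Indeed, for the term with $r = m$, we take $Q$ to consist of the letters of rank greater than $m$, and then $\overline{Q} W = \overline{P}$. For the terms with $r = m - 1$, we take $W = \rho^{-1} \varpi_1 \cdots \varpi_{m-1} \overline{Q'}$, and then $\overline{Q} W$ is $\overline{P}$ with one letter $\varpi_m$ erased.

By Lemma~\ref{lemma:rotate}, each term equals $\beta^{m-r} S_s \, \rho_{a+1}^r F$, where $F$ is the character of a state of shape $\rho^{-r} \overline{Q} W \cdot \nu$. By~\eqref{eq:smaller} and Lemma~\ref{lemma:erase}, this shape lies in $\NN^n$ and has size less than $|\gamma|$. Hence $F \in \mcL_{a+1}$ by induction, which completes the proof.
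\end{proof}

\begin{thm}
\label{thm:level}
Let $a \geq 1$ and $\gamma \in \NN^n$. Then $L_\gamma^{(a)}$ is an $\NN[\beta]$-linear combination of the $L_\delta^{(a+1)}$ with $\delta \in \NN^n$. That is, $\mcL_a \subseteq \mcL_{a+1}$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:states} to the state $(1, P, \gamma)$ with $P$ the empty word.
\end{proof}

\begin{ex}
\label{ex:level}
Let $n = 3$, $a = 1$, and $\gamma = (2,1,0)$. Then $\gamma_0 = 1 < \gamma_1$ and $s_0 \gamma = (1,1,1)$, so Case~1 gives $L_{210}^{(1)} = \yy^{111} + \tau_1 \yy^{211}$. Case~2 applies to the second term with $m = 1$, and gives $\tau_1 \yy^{211} = y_1 \overline{\tau}_1 \yy^{111} + \beta \rho^{-1} \yy^{111}$. Therefore
\[
L_{210}^{(1)} = y_1 y_2 (y_1 + y_3 + \beta) = L_{210}^{(2)} + L_{111}^{(2)} + \beta L_{110}^{(2)}.
\]
\end{ex}

\begin{remark}
\label{rem:symmetrizer}
The factor $S_s$ in the character of a state is what removes the negative terms. For $n = 3$ and $a \geq 2$, omitting it leads to the expansion
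\[
\rho_{a+1} \tau_2 \, \yy^{210} = y_1 T_1 T_2 \, \yy^{210} = L^{(a+1)}_{121} + \beta L^{(a+1)}_{120} + \beta L^{(a+1)}_{201} - \beta L^{(a+1)}_{210},
\]
whose negative term is invisible at $\beta = 0$.
\end{remark}

Iterating Theorem~\ref{thm:level} gives the following K-theoretic analog of the key positivity of generalized Demazure characters that is used in~\cite{BMP24}. After the substitution $y_i = x_{n+1-i}^{-1}$, the $\varpi_w \yy^\mu$ below are ordinary Lascoux polynomials, up to powers of $x_1 \cdots x_n$.

\begin{cor}
\label{cor:generalized}
Let $\lambda_1 \geq \cdots \geq \lambda_\ell \geq 0$, and let $U_1, \dotsc, U_\ell$ be products of finite operators. Then
\[
U_1 \rho_{\lambda_1} U_2 \rho_{\lambda_2} \cdots U_\ell \rho_{\lambda_\ell} \, 1
\]
is an $\NN$-linear combination of the polynomials $\beta^{|\lambda|-|\mu|} \varpi_w \yy^\mu$, where $w \in \sym_n$ and $\mu \in \NN^n$ is a partition with $|\mu| \leq |\lambda|$.
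\end{cor}

\begin{proof}
The finite operators and $\rho_0$ fix $1$, so we may assume $\ell \geq 1$ and $\lambda_\ell \geq 1$. We have $1 \in \mcL_{\lambda_\ell}$, the operator $U_i \rho_{\lambda_i}$ preserves $\mcL_{\lambda_i}$, and $\mcL_{\lambda_{i+1}} \subseteq \mcL_{\lambda_i}$ by Theorem~\ref{thm:level}. Hence the given polynomial lies in $\mcL_{\lambda_1} \subseteq \mcL_A$, where $A = |\lambda|$. It is homogeneous of degree $A$, so it is an $\NN$-linear combination of the $\beta^{A - |\gamma|} L_\gamma^{(A)}$ with $\gamma \in \NN^n$ and $|\gamma| \leq A$. The decreasing rearrangement $\mu$ of such a $\gamma$ is $A$-dominant. Thus $L_\gamma^{(A)} = \varpi_w \yy^\mu$ for some $w \in \sym_n$, by~\eqref{eq:action}.
\end{proof}

\section{Rotation formula for Katalan functions}
\label{sec:rotation}

We now write each Katalan function in the form appearing in Corollary~\ref{cor:generalized}. The formula is modeled on the rotation theorem of~\cite{BMP24}, but we must specialize symmetric functions in a way that depends on $\beta$. Define a $\ZZ[\beta]$-algebra homomorphism $\ev \colon \Lambda[\beta] \to R$ by
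\[
\ev H(u) = \frac{(1 + \beta u)^{n-1}}{(1 - y_1 u) \cdots (1 - y_n u)}, \qquad \text{where } H(u) = \sum_{e \geq 0} h_e u^e.
\]
Its image consists of symmetric polynomials, and at $\beta = 0$ it is the usual restriction to $n$ variables. For $1 \leq d \leq n$, let $D_d = \varpi_{n-1} \cdots \varpi_{d+1} \varpi_d$, with $D_n = 1$. Repeated use of~\eqref{eq:string_gf} gives
\begin{equation}
\label{eq:sweep}
D_d \, \frac{1}{1 - y_d u} = \frac{(1 + \beta u)^{n-d}}{(1 - y_d u) \cdots (1 - y_n u)} = \ev H(u) \prod_{k=1}^{d-1} \frac{1 - y_k u}{1 + \beta u}.
\end{equation}

\begin{prop}
\label{prop:rotation}
Let $\Psi \subseteq \Delta^+_\ell$ be a root ideal, let $\lambda$ be a partition with at most $\ell$ parts, and suppose $n \geq \ell$. For $1 \leq i \leq \ell$, set
\[
E_i = D_{c(i-1)-i+2} \, D_{c(i-1)-i+3} \cdots D_{c(i)-i+1},
\]
where $E_i = 1$ if $c(i-1) = c(i)$. Then
\[
\ev K_\beta(\Psi;\lambda) = E_1 \rho_{\lambda_1} E_2 \rho_{\lambda_2} \cdots E_\ell \rho_{\lambda_\ell} \, 1.
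\]
\end{prop}

\begin{proof}
We evaluate~\eqref{eq:Katalan} by applying $\hh$ to one variable at a time, starting from $z_\ell$. Given $j$, let $i$ be such that $c(i-1) < j \leq c(i)$. The elements of $\Delta^+_\ell \setminus \Psi$ in column $j$ are the $(p,j)$ with $i \leq p < j$. Multiplying by their factors in~\eqref{eq:Katalan} and then applying $\hh$ in the variable $z_j$ is the map $\varepsilon_j$ that is linear over $\Lambda[\beta][z_1, \dotsc, z_{j-1}]$ and satisfies
\[
\varepsilon_j(z_j^e) = [u^e] \; H(u) \prod_{p=i}^{j-1} \frac{1 - z_p u}{1 + \beta u} \qquad \text{for } e \geq 0.
\]
Thus $K_\beta(\Psi;\lambda) = \varepsilon_1 \cdots \varepsilon_\ell (\zz^\lambda)$. Since $j \geq i$, the map $\varepsilon_j$ commutes with multiplication by $z_1, \dotsc, z_{i-1}$. Hence $K_\beta(\Psi;\lambda) = F_1$, where $F_{\ell+1} = 1$ and
\[
F_i = \varepsilon_{c(i-1)+1} \cdots \varepsilon_{c(i)} \bigl( z_i^{\lambda_i} F_{i+1} \bigr) \in \Lambda[\beta][z_i, \dotsc, z_{c(i-1)}].
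\]

Extend $\ev$ to a homomorphism $\ev_i$ on $\Lambda[\beta][z_i, \dotsc, z_\ell]$ by $z_p \mapsto y_{p-i+1}$. Since $\Phi$ fixes symmetric polynomials,
\[
\ev_i \bigl( z_i^{\lambda_i} F_{i+1} \bigr) = \rho_{\lambda_i} \ev_{i+1} F_{i+1}.
\]
Next, let $c(i-1) < j \leq c(i)$ and $d = j - i + 1$. The operator $D_d$ is linear over the symmetric polynomials and over $y_1, \dotsc, y_{d-1}$. Therefore~\eqref{eq:sweep} shows that $\ev_i \circ \, \varepsilon_j = D_d \circ \ev_i$ on $\Lambda[\beta][z_i, \dotsc, z_j]$. It follows that $\ev_i F_i = E_i \rho_{\lambda_i} \ev_{i+1} F_{i+1}$, and the proposition follows by descending induction on $i$.
\end{proof}

Consider the case $\Psi = \emptyset$ and $\ell = n$. Then $E_1 = D_1 \cdots D_n = S_n$, all other $E_i$ are trivial, and $\rho_{\mu_1} \cdots \rho_{\mu_n} 1 = \yy^\mu$. So for every partition $\mu$ with at most $n$ parts,
\begin{equation}
\label{eq:g}
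\ev g_\mu^\beta = S_n \yy^\mu.
\end{equation}

\begin{thm}
\label{thm:Katalan}
For every root ideal $\Psi$ and every partition $\lambda$, we have
\[
K(\Psi;\Psi;\lambda) = \sum_{\mu} (-1)^{|\lambda|-|\mu|} \, a_\mu(\Psi;\lambda) \, g_\mu \qquad \text{with } a_\mu(\Psi;\lambda) \in \NN.
\]
Hence, the conjecture of Blasiak, Morse, and Seelinger (Conjecture~\ref{conj:Katalan}) is true.
\end{thm}

\begin{proof}
Take $n \geq \max(3, \ell, |\lambda|)$. By Proposition~\ref{prop:rotation} and Corollary~\ref{cor:generalized}, the polynomial $\ev K_\beta(\Psi;\lambda)$ is an $\NN$-linear combination of the $\beta^{|\lambda|-|\mu|} \varpi_w \yy^\mu$ with $w \in \sym_n$. It is symmetric, and so it is fixed by $S_n$. Since $S_n \varpi_w = S_n$, applying $S_n$ and using~\eqref{eq:g} gives
\[
\ev K_\beta(\Psi;\lambda) = \sum_{|\mu| \leq |\lambda|} \beta^{|\lambda|-|\mu|} \, a'_\mu \, \ev g_\mu^\beta \qquad \text{with } a'_\mu \in \NN.
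\]
Every partition with $|\mu| \leq |\lambda|$ has at most $n$ parts. The corresponding $\ev g_\mu^\beta$ reduce modulo $\beta$ to distinct nonzero Schur polynomials, so they are linearly independent over $\ZZ[\beta]$. Comparing with~\eqref{eq:expansion}, we find $a_\mu(\Psi;\lambda) = a'_\mu$. Now set $\beta = -1$.
\end{proof}

\begin{ex}
We continue Example~\ref{ex:Katalan} with $n = 3$. Here $E_3 = 1$, $E_2 = \varpi_2$, and $E_1 = S_3$. By Proposition~\ref{prop:rotation} and Example~\ref{ex:level},
\[
\ev K_\beta(\Psi;\lambda) = S_3 \, \rho_1 \varpi_2 \rho_1 \rho_1 \, 1 = S_3 L_{210}^{(1)} = S_3 \bigl( \yy^{210} + \yy^{111} + \beta \yy^{110} \bigr),
\]
which recovers the expansion $g^\beta_{21} + g^\beta_{111} + \beta g^\beta_{11}$.
\end{ex}

Dually, Theorem~\ref{thm:Katalan} is a family of linear inequalities among the numbers of set-valued tableaux with prescribed shape and content. Let $\G_\mu(\xx;\beta)$ be the symmetric Grothendieck polynomial, that is, the generating function for semistandard set-valued tableaux of shape $\mu$ with $\beta$ recording the excess~\cite{Buch02}. The $\G_\mu$ and the $g_\mu^\beta$ are dual under the Hall inner product~\cite{LP07,BMS22}.

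\begin{cor}
\label{cor:tableaux}
For every root ideal $\Psi \subseteq \Delta^+_\ell$ and all partitions $\lambda, \mu$ with at most $\ell$ parts, the coefficient of $\xx^\lambda$ in
\[
\G_\mu(x_1, \dotsc, x_\ell; \beta) \prod_{(i,j) \in \Delta^+_\ell \setminus \Psi} \frac{1 - x_j/x_i}{1 + \beta x_j}
\]
lies in $\NN[\beta]$, where each factor is expanded in powers of $x_j$.
\end{cor}

\begin{proof}
Pairing $\G_\mu$ with $h_{\gamma_1} \cdots h_{\gamma_\ell}$ extracts the coefficient of $\xx^\gamma$. So by~\eqref{eq:Katalan}, the stated coefficient is the pairing of $\G_\mu$ with $K_\beta(\Psi;\lambda)$. This is $\beta^{|\lambda|-|\mu|} a_\mu(\Psi;\lambda)$ if $|\mu| \leq |\lambda|$, and is zero otherwise.
\end{proof}

\section{Closed \texorpdfstring{$k$}{k}-Schur Katalan functions}
\label{sec:finite_k}

For a partition $\mu$ with $\mu_1 \leq k$, the \defn{closed $k$-Schur Katalan function} $\widetilde{\mathfrak{g}}_\mu^{(k)}$ is $K(\Psi;\Psi;\mu)$ for the root ideal $\Psi = \{(i,j) \mid k - \mu_i + i < j\}$. When $k \geq |\mu|$, it equals $g_\mu$. The conjecture of~\cite{BMS22} in its most refined form predicts that $K(\Psi;\Psi;\lambda)$ has an alternating expansion into the $\widetilde{\mathfrak{g}}_\mu^{(k)}$ as soon as $k \geq \lambda_i + c(i) - i$ for all $i$. Theorem~\ref{thm:Katalan} proves this for all $k \geq |\lambda|$, but our argument does not reach smaller values of $k$. The reason is that raising the level can break up a factor that is already a single closed $k$-Schur Katalan function.

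\begin{prob}
Refine the recursion of Proposition~\ref{prop:states} so that it expands $K(\Psi;\Psi;\lambda)$ into the $\widetilde{\mathfrak{g}}_\mu^{(k)}$ for every $k$ in the above range.
\end{prob}

Our proof uses K-strings only through their characters. Following the recursion to its end expresses $a_\mu(\Psi;\lambda)$ as the number of leaves of a certain kind in a finite tree, whereas~\cite{BMP24} describes the coefficients with $|\mu| = |\lambda|$ by katabolizable tableaux. Corollary~\ref{cor:tableaux} suggests that a similar description should exist in every degree.

\begin{prob}
Identify a set of semistandard set-valued tableaux of shape $\mu$ and content $\lambda$ that is counted by $a_\mu(\Psi;\lambda)$. More ambitiously, construct an affine extension of the rectangular K-crystals of~\cite{PS22} whose K-Demazure crystals have characters $L_\gamma^{(a)}$.
\end{prob}

\end{document}
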